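# Quenched mesons at large $N$: the chiral limit at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $\pi$ and $\rho$ mesons of four-dimensional SU($N$) lattice gauge theory with quenched Wilson quarks, in infinite volume, at a small but nonzero inverse 't Hooft coupling $b$. We prove that at $N=\infty$ both mesons are isolated poles for every hopping parameter up to a critical value $\kappa_c(b)$, where the pion becomes massless. The expressions used to fit $m_\pi(\kappa)$ and $m_\rho(m_\pi)$ in simulations are the leading terms of convergent power series. Their parameters are analytic in $b$, and we evaluate them through first order. At finite $N$ we prove that the correlators, with exceptional modes smoothly cut off, have an asymptotic expansion to all orders in $1/N^2$.

## 1 Introduction

The masses of the light mesons are not accessible to perturbation theory in the QCD coupling. The problem simplifies when the number of colors $N$ is large at fixed 't Hooft coupling [1]. Quark loops are then suppressed, and diagrammatic counting suggests that the quenched theory reaches the planar limit with corrections in powers of $1/N^2$.

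Del Debbio, Lucini, Patella and Pica [2] tested this picture with Wilson quarks at one lattice spacing and $N=2,3,4,6$. They fitted their data to

$$
m_\pi^2=A^2\Big(\frac1\kappa-\frac1{\kappa_c}\Big),\qquad m_\rho=m_\rho^\chi+Bm_\pi^2, \tag{1.1}
$$

and extrapolated the four parameters linearly in $1/N^2$. Later simulations reached larger $N$ [3] and the continuum limit, with $N$ up to 841 for Wilson quarks [4] and, recently, with overlap quarks [5]. All these studies reach the chiral point by fitting an assumed functional form.

On the analytical side, the masses at infinite coupling were derived by Kawamoto and by Kawamoto and Smit [6]. Plaquette corrections were studied as formal series in [7, 8], and random-walk representations were developed in [9]. Meson poles have been constructed rigorously for SU(3) with very heavy quarks [10], and chiral symmetry breaking has been proved for staggered quarks at infinite coupling [11]. A recent bootstrap gives upper bounds on large-$N$ hadron masses in two and three dimensions [12]. The rigorous treatments of the 't Hooft limit at strong coupling [13–15] concern Wilson loops. We know of no earlier proof that a massless pion exists, or that (1.1) holds, at a nonzero plaquette coupling in four dimensions.

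This paper gives such a proof at $N=\infty$, for an interval of couplings. The difficulty is that norm estimates control the hopping expansion only for $\kappa<1/8$, while the chiral point lies near $\kappa=1/4$ and has an infinite correlation length. We resum the expansion in terms of the planar (free) cumulants [16] of the gauge field. The key estimate says that a cumulant carries a factor $|b|^{1/4}$ for each corner at which its loop does not backtrack. Wilson's spin projectors eliminate the corners at which it does. Together these facts give a Bethe–Salpeter equation whose kernel converges beyond the chiral point.

The interval of couplings is small, and far from the couplings used in [2–5]. Our result establishes the laws (1.1) in that interval, and does not improve the numerical values of the continuum masses.

Sect. 2 defines the model and the correlators. Sect. 3 states and proves the result at $N=\infty$. Sect. 4 treats the corrections in $1/N^2$, and Sect. 5 compares with simulations and lists what remains open.

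## 2 Lattice formulation

The lattice is $\mathbb Z^4$, with unit spacing. The link variables $U_e\in\mathrm{SU}(N)$ have the Wilson action

$$
S=-Nb\sum_p \mathrm{Tr}\,U_p,\qquad b=\frac{\beta}{2N^2},
$$

where both orientations of each plaquette are summed. Brackets denote any infinite-volume Gibbs state, for example a limit of periodic lattices.

The letters $\mu,\nu$ run over the eight unit vectors, and $\bar\mu=-\mu$. The Dirac matrices are Hermitian, with $\gamma_{\bar\mu}=-\gamma_\mu$ and $\gamma_5=\gamma_0\gamma_1\gamma_2\gamma_3$. We normalize the Dirac operator as

$$
D=1-\kappa H,\qquad H(x,x+\mu)=\Gamma_\mu U(x,\mu),\qquad \Gamma_\mu=1-\gamma_\mu .
$$

For $\nu\perp\mu$,

$$
\Gamma_\mu\Gamma_{\bar\mu}=0,\qquad \Gamma_\mu^2=\Gamma_\mu\Gamma_\nu\Gamma_\mu=2\Gamma_\mu,\qquad \Gamma_\mu\Gamma_\nu\Gamma_{\bar\mu}=-2\Gamma_\mu\gamma_\nu . \tag{2.1}
$$

Each axis contributes twice a unitary operator to $H$, so $\|H\|\le 8$. For $0\le\kappa\le1/2$ the operator $Q=\gamma_5D$ is Hermitian and $\|Q\|\le5$. Its spectral density is the probability measure $\sigma_N$ given by

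$$
\int f\,d\sigma_N=\frac1{4N}\big\langle \mathrm{tr}\,\mathrm{Tr}\,f(Q)(0,0)\big\rangle ,
$$

where tr is the spin trace and Tr the color trace.

At finite $N$, exceptional zero modes can make quenched averages of $D^{-1}$ ill defined [17]. We therefore use $G_f=f(Q)\gamma_5$ with $f$ continuous. The choice $f(\xi)=1/\xi$ would give $D^{-1}$. For a spin matrix $X$, set

$$
\mathcal C_N^f(x)X=\frac1N\big\langle \mathrm{Tr}\,G_f(0,x)\,X\,G_f(x,0)\big\rangle,\qquad
C^f_{X,N}(t)=\frac14\sum_{\mathbf x}\mathrm{tr}\big[X\,\mathcal C^f_N(t,\mathbf x)X\big].
$$

Up to normalization, $X=\gamma_5$ and $X=\gamma_1$ give the $\pi$ and $\rho$ correlators of [2].

The Cauchy–Schwarz inequality gives

$$
\frac1{4N}\sum_x\big\langle\|f(Q)(0,x)\,Y\,h(Q)(x,0)\|_1\big\rangle\le\|Y\|\,\|f\|_{L^2(\sigma_N)}\|h\|_{L^2(\sigma_N)}, \tag{2.2}
$$

where $\|\cdot\|_1$ is the trace norm in spin and color. For polynomial $f$, the quantities above are finite sums of Wilson loops, which converge as $N\to\infty$ by Lemma 1 below. Hence $\sigma_N$ has a weak limit $\sigma$. By (2.2) and polynomial approximation, $\mathcal C^f_N$ converges in $\ell^1(\mathbb Z^4)$ for every continuous $f$, and the limit depends continuously on $f\in L^2(\sigma)$.

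In particular, if $0\notin\operatorname{supp}\sigma$, every continuous $f$ equal to $1/\xi$ on $\operatorname{supp}\sigma$ gives the same limit. This defines the planar correlators $\mathcal C(x)$ and $C_X(t)$, with no dependence on the cutoff.

## 3 Analytical results

**Theorem 1.** *There are $b_0>0$ and a function $\kappa_c(b)$ with the following properties for real $|b|<b_0$.*

1. *For $0<\kappa<\kappa_c$, the measure $\sigma$ has a gap around zero. The gap closes as $\kappa\uparrow\kappa_c$.*

2. *For $0<\kappa<\kappa_c$, in both the $\pi$ and the $\rho$ channel,*
$$
C_X(t)=Z_Xe^{-m_X|t|}\big(1+O(e^{-2|t|})\big),\qquad Z_X>0,\quad m_X>0 .
$$

3. *The functions $m_\pi^2$ and $m_\rho$ are analytic in $(\kappa,b)$ and continue analytically through $\kappa_c$. Near that point they are given by convergent power series*
$$
m_\pi^2=A^2\Big(\frac1\kappa-\frac1{\kappa_c}\Big)+O\Big(\Big(\frac1\kappa-\frac1{\kappa_c}\Big)^2\Big),\qquad
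m_\rho=m_\rho^\chi+Bm_\pi^2+O(m_\pi^4). \tag{3.1}
$$

4. *The four parameters are analytic in the complex disc $|b|<b_0$, and*
$$
\begin{aligned}
\kappa_c&=\frac14\Big(1-\frac{9b}{32}\Big)+O(b^2), &
A^2&=\frac{12}5\Big(1-\frac{73b}{160}\Big)+O(b^2),\\
\cosh m_\rho^\chi&=\frac75+\frac{3b}{50}+O(b^2), &
B&=\frac{11}{12\sqrt6}\Big(1-\frac{219b}{880}\Big)+O(b^2).
\end{aligned} \tag{3.2}
$$

The proof occupies Sects. 3.1–3.5. The constant $b_0$ is decreased finitely many times along the way.

### 3.1 Wilson loops

We need the $1/N$ expansion of Wilson loops with explicit dependence on the length and on the order. The contraction argument follows Chatterjee and Jafarov [13].

A *string* $s=(\ell_1,\dots,\ell_r)$ is a sequence of closed lattice paths with base points, of total length $|s|$. Backtracks are allowed, and empty paths are deleted. Put $\phi_N(s)=\langle\prod_jN^{-1}\mathrm{Tr}\,U_{\ell_j}\rangle$ and $b_1=10^{-11}$.

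**Lemma 1.** *There are functions $\phi^{(i)}(s)$, independent of the Gibbs state, such that for real $|b|\le b_1$ and all $N\ge2$, $L\ge1$,*

$$
\Big|\phi_N(s)-\sum_{i<L}\frac{\phi^{(i)}(s)}{N^{2i}}\Big|\le200^{|s|}\Big(\frac{80L^3}{N^2}\Big)^L. \tag{3.3}
$$

*Moreover $\phi^{(0)}(s)=\prod_jW(\ell_j)$, where $W(\ell)$ is analytic in the complex disc $|b|\le b_1$ and $|W(\ell)|\le100^{|\ell|}$ there.*

*Proof.* Write $s=(\ell,s')$, and let $e$ be a link leaving the base point of $\ell$. Take generators with $\sum_aT^a_{ij}T^a_{kl}=\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}/N$. Insert $T^a$ at the base point of $\ell$, integrate by parts along $\delta U_e=T^aU_e$, and sum over $a$. The result is the loop equation [18]

$$
\sum_{\ell=\alpha e\beta}\phi_N(\alpha,e\beta,s')-\sum_{\ell=\alpha\bar e\beta}\phi_N(\alpha\bar e,\beta,s')
+b\sum_p\epsilon_p\big[\phi_N(p\ell,s')-\phi_N(p,\ell,s')\big]=\frac{(\mathcal R\phi_N)(s)}{N^2}. \tag{3.4}
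$$

Here $p$ runs over the six plaquettes starting with $e$, for which $\epsilon_p=1$, and their inverses, for which $\epsilon_p=-1$. The operator on the right is

$$
(\mathcal R\phi)(s)=n_e(s)\phi(s)-\sum\pm\,\phi(\ell\ell_j',\,s'\setminus\ell_j).
$$

The integer $n_e(s)$ is the signed number of passages of $s$ through $e$. The sum runs over the occurrences of $e$ (sign $+$) and $\bar e$ (sign $-$) in the loops $\ell_j$ of $s'$. The path $\ell'_j$ is $\ell_j$ rotated to start with that $e$ or to end with that $\bar e$.

Now choose $e$ to be the first link of $\ell$. The term of the first sum with $\alpha$ empty is $\phi_N(s)$. In the second sum $\alpha\bar e=e\alpha'\bar e$, and we replace this loop by $\alpha'$. On nonempty strings, (3.4) then reads

$$
\phi_N=F+M\phi_N+N^{-2}\mathcal R\phi_N .
$$

The function $F$ equals 1 on strings consisting of one loop of length two, and vanishes otherwise. The linear operator $M$ collects the remaining terms, with $s'$ left unchanged at the end of each string.

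For $100\le\Lambda\le200$ define

$$
\omega(n)=\frac{\Lambda^n}{100n^2},\qquad \|\phi\|_\Lambda=\sup_s\frac{|\phi(s)|}{\prod_j\omega(|\ell_j|)}.
$$

Since $\omega(n)\ge25$ for $n\ge2$, we have $\|\phi_N\|_\Lambda\le1$ and $\|F\|_\Lambda\le1/25$. Also $\sum_{0<j<n}\omega(j)\omega(n-j)\le0.07\,\omega(n)$. The three sums in (3.4) contribute to $\|M\|_\Lambda$ as follows.

- The first contributes at most $0.07$.
- The second contributes at most $1/\omega(2)\le0.04$ if $|\ell|=2$, and at most $2.07\,\omega(n-2)/\omega(n)<0.04$ if $|\ell|=n\ge4$.
- The third contributes at most $13|b|\Lambda^4<0.21$.

Thus $\|M\|_\Lambda<1/2$, also for complex $b$.

Merging two loops multiplies the weight by at most $7|s|^2$. Therefore $|\mathcal R\phi(s)|\le8|s|^3\|\phi\|_\Lambda\prod_j\omega(|\ell_j|)$. Since $n^32^{-n/L}\le5L^3$, the operator $\mathcal S=(1-M)^{-1}\mathcal R$ has norm at most $80L^3$ from the space with parameter $\Lambda$ to that with parameter $2^{1/L}\Lambda\le 200$.

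Set $\phi^{(0)}=(1-M)^{-1}F$ and $\phi^{(i)}=\mathcal S^i\phi^{(0)}$. Iterating $\phi_N=\phi^{(0)}+N^{-2}\mathcal S\phi_N$ leaves the remainder $N^{-2L}\mathcal S^L\phi_N$. Going from $\Lambda=100$ to $\Lambda=200$ in $L$ steps proves (3.3). The Neumann series shows that $\phi^{(0)}$ is analytic in $b$, with $\|\phi^{(0)}\|_{100}\le1$.

Finally, for fixed $s''$ the function $\psi(s)=\phi^{(0)}(s,s'')$ has finite norm and solves $\psi=\phi^{(0)}(s'')F+M\psi$. By uniqueness $\psi=\phi^{(0)}(s'')\phi^{(0)}$, which is factorization. ∎

Because $W$ is the limit of Wilson loops in any Gibbs states, it is invariant under lattice symmetries, cyclic rotations and erasure of backtracks. These identities extend to complex $b$ by analyticity.

### 3.2 Planar cumulants

By translation invariance we may regard a path as a word in the eight directions. We set $W=0$ on open words and $W(\emptyset)=1$. All plaquettes have the same $W$, so $\sum_p\epsilon_pW(p)=0$. For any direction $\mu$ and any word $w$, the limit of (3.4) is then

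$$
\sum_{w=\alpha\mu\beta}W(\alpha)W(\mu\beta)-\sum_{w=\alpha\bar\mu\beta}W(\alpha\bar\mu)W(\beta)=-b\sum_p\epsilon_pW(pw). \tag{3.5}
$$

The planar cumulants $k$ are defined recursively by

$$
W(w)=\sum_{\mathcal P\in NC(w)}\ \prod_{V\in\mathcal P}k(w|_V), \tag{3.6}
$$

where $NC(w)$ is the set of non-crossing partitions of the letters of $w$. By induction, $k$ vanishes on open words and is invariant under cyclic rotations and lattice symmetries. There are at most $4^n$ non-crossing partitions of $n$ letters, and their Möbius function is bounded by $4^n$ [16]. Inverting (3.6) therefore gives $|k(v)|\le1600^{|v|}$ for $|b|\le b_1$.

A *corner* of a closed word is a pair of cyclically consecutive letters. It is a *backtrack* if it has the form $\mu\bar\mu$. Let $q(v)$ be the number of corners that are not backtracks, straight ones included.

**Lemma 2.** *With $\theta=(|b|/b_1)^{1/4}\le1$,*

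$$
|k(v)|\le1600^{|v|}\,\theta^{\,q(v)}. \tag{3.7}
$$

*Proof.* We first rewrite (3.5) in terms of cumulants. For a function $h$ on words, put

$$
(\mathcal Th)(w)=\sum_{m\ge0}\ \sum_{w=\alpha_0a_1\alpha_1\cdots a_m\alpha_m}h(a_1\cdots a_m)\prod_{i=0}^mW(\alpha_i),
$$

where the $a_i$ are letters and the $\alpha_i$ are words, possibly empty. This equals $h(w)$ plus terms involving $h$ on shorter words, so $\mathcal T$ is injective.

Expand $W(\mu\beta)$ by (3.6) and single out the block of the first letter. The remaining blocks sum to one factor $W$ for each gap. Thus the first sum in (3.5) is the transform of $\mathbf 1(v_1=\mu)k(v)$. In the same way, the second is the transform of $\mathbf 1(v_n=\bar\mu)k(v)$, where $v=v_1\cdots v_n$.

In $W(pw)$, single out all blocks that contain a letter of $p$. No other block can join two of the gaps they leave, because it would cross one of them. Hence $W(pw)=(\mathcal Tk^p)(w)$, where

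$$
k^p(v)=\sum_{\substack{\mathcal P\in NC(pv)\\ \text{every block meets }p}}\ \prod_{V\in\mathcal P}k\big((pv)|_V\big).
$$

Injectivity of $\mathcal T$ gives

$$
\big[\mathbf 1(v_1=\mu)-\mathbf 1(v_n=\bar\mu)\big]\,k(v)=-b\sum_p\epsilon_p\,k^p(v). \tag{3.8}
$$

We now show by induction on $j$ that, for every closed $v$, the function $k(v)$ vanishes at $b=0$ to order at least $\min(j,q(v)/4)$. This is trivial if $j=0$ or $q(v)=0$. Otherwise rotate $v$ so that $v_n\ne\bar v_1$, and take $\mu=v_1$. The left side of (3.8) is then $k(v)$.

A partition contributing to $k^p(v)$ has at most four blocks, all closed. Each block meets $v$ in an interval, since otherwise it would cross another block attached to $p$. So $v$ is cut into at most four intervals, and all but at most four of its corners remain corners of the blocks. This gives

$$
\sum_Vq\big((pv)|_V\big)\ge q(v)-4 .
$$

By the induction hypothesis, the right side of (3.8) vanishes to order at least

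$$
1+\min\big(j,(q(v)-4)/4\big)=\min\big(j+1,q(v)/4\big).
$$

This completes the induction. The Schwarz lemma, applied with the bound $1600^{|v|}$ on $|b|\le b_1$, gives (3.7). ∎

### 3.3 Resummation of the correlators

From now on $\eta=10^{-5}$ and $\theta\le\eta/2$. For a field $g(x)$ of spin matrices, define the self-energy

$$
\Sigma_x[g]=\sum_v\kappa^nk(v)\,\Gamma_{v_1}g(x_1)\Gamma_{v_2}\cdots g(x_{n-1})\Gamma_{v_n}, \tag{3.9}
$$

where $n=|v|\ge2$ and $x_j=x+v_1+\dots+v_j$.

Suppose that $\sup_x\|\kappa g(x)-y\|<\eta$ for some scalar $y$ with $|y|\le1$. At an internal backtrack, (2.1) lets us replace $\kappa g(x_j)$ by $\kappa g(x_j)-y$, which has norm below $\eta$. At any other internal corner, Lemma 2 supplies a factor $\theta$, and $\theta\|\kappa g(x_j)\|\le\eta$. The $8^n$ words of length $n$ therefore contribute at most $|\kappa|\,25600^n\eta^{n-1}$. So (3.9) converges uniformly and is analytic on this set of fields. The scalar $y$ need not be small.

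**Small $\kappa$.** Let $J(x)$ be a source acting on spin, with $\sup_x\|J(x)\|\le1/2$, and put

$$
g(x)=\lim_{N\to\infty}N^{-1}\big\langle\mathrm{Tr}\,(D-J)^{-1}(x,x)\big\rangle .
$$

For $|\kappa|\le10^{-6}$ the hopping expansion converges absolutely, even after (3.6) is inserted. Singling out the block of the first step gives $g=(1-J)^{-1}(1+\Sigma[g]\,g)$, that is,

$$
g(x)^{-1}=1-J(x)-\Sigma_x[g]. \tag{3.10}
$$

For constant $J=z\gamma_5$ with $z$ non-real, $(D-J)^{-1}=G_f$ with $f(\xi)=1/(\xi-z)$. Denote the corresponding limits by $g_z$ and $\mathcal C_z$. For imaginary $E$, let $\hat{\mathcal C}_z(E)=\sum_{t,\mathbf x}e^{Et}\mathcal C_z(t,\mathbf x)$. The variation $\delta J(t,\mathbf x)=e^{Et}X$ produces $\delta g(t,\mathbf x)=e^{Et}\hat{\mathcal C}_z(E)X$. Differentiating (3.10) yields

$$
\hat{\mathcal C}_z(E)X=g_z\Big[X+\Sigma'_E[g_z]\big(\hat{\mathcal C}_z(E)X\big)\Big]g_z, \tag{3.11}
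$$

where $\Sigma'_E[g](Y)$ is the derivative of $\Sigma_0$ in the direction $e^{Et}Y$.

**Symmetry.** Reflection of the axis $a$ acts on spin by conjugation with $\gamma_a\gamma_5$, and (3.9) is covariant under it. The sixteen Clifford monomials have distinct signs under the four reflections. It follows that, on constant fields, $\Sigma$ preserves the scalars. It also preserves $\mathrm{span}\{1,\gamma_5\}$, which is the space fixed by all products of two reflections. For the same reason $g_z$ lies in that space.

**The scalar solution.** Write $\Gamma_v=\Gamma_{v_1}\cdots\Gamma_{v_n}$. For $J=0$ and constant scalar $g=y/\kappa$, equation (3.10) is solved by

$$
g=1+R(y),\qquad \kappa=\frac{y}{1+R(y)},\qquad R(y)=\frac14\sum_vk(v)\,y^{n}\,\mathrm{tr}\,\Gamma_v . \tag{3.12}
$$

Only words without backtracks contribute to $R$, so $R=O(b)$ uniformly for $|y|\le1$. For small $b$, the map $y\mapsto\kappa$ is thus invertible and analytic on $|y|\le1/2$, and increasing for real $y$ and $b$.

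On this solution the kernel $K(E)=g^2\Sigma'_E[g]$ is

$$
K(E)X=\sum_vk(v)\,y^n\sum_{j=1}^{n-1}e^{Et_j}\,\Gamma_{v_1\cdots v_j}\,X\,\Gamma_{v_{j+1}\cdots v_n}, \tag{3.13}
$$

where $t_j$ is the time component of $v_1+\dots+v_j$. Introduce

$$
u=4y^2,\qquad \zeta=u\cosh E ,
$$

and consider complex $y,E$ with $|y|\le1/2$ and $|\zeta|\le10$. There $|y|^2e^{|\mathrm{Re}\,E|}\le6$. Since $|t_j|\le n/2$, we get $|y^ne^{Et_j}|\le3^n$.

A nonzero term of (3.13) can backtrack only at the base point and at the position of $X$, so $q(v)\ge n-2$. By Lemma 2, the series is dominated by $\sum_{n\ge2} n\,76800^n\theta^{n-2}<\infty$. Hence $K$ is analytic on this whole domain, and uniformly there

$$
K=K_0+O(b),\qquad K_0(E)X=y^2\sum_\mu e^{E\mu_0}\,\Gamma_\mu X\Gamma_{\bar\mu}. \tag{3.14}
$$

By symmetry $K(0)$ is diagonal on the monomials. Its eigenvalue on $1$ is $O(b)$, and its eigenvalue on $\gamma_5$ is $\lambda(y)=16y^2+O(b)$. By Rouché's theorem, $1-\lambda$ has exactly two zeros in $|y|<1/2$, both simple, near $\pm1/4$. Let $y_c(b)$ be the one near $1/4$, and define $\kappa_c(b)$ from it by (3.12). Both are analytic in $b$, and real for real $b$.

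**Lemma 3.** *For real $b$ and $0\le\kappa<\kappa_c$, the measure $\sigma$ vanishes near zero. For imaginary $E$,*

$$
\big(1-K(E)\big)\,\hat{\mathcal C}(E)=g^2 . \tag{3.15}
$$

*Proof.* Fix $\kappa_1<\kappa_c$. Consider $g^{-1}-1+z\gamma_5+\Sigma[g]=0$ as an equation on $\mathrm{span}\{1,\gamma_5\}$. At $z=0$ it has the solution (3.12). Its derivative there is $-g^{-2}(1-K(0))$, which is invertible on this space for $0\le\kappa\le\kappa_1$. The implicit function theorem gives an analytic solution $\tilde g(\kappa,z)$ on a complex neighborhood of $[0,\kappa_1]\times\{0\}$. By (3.10) and local uniqueness, $\tilde g=g_z$ for small $\kappa$ and $z$.

Fix a small non-real $z$. In the strip $|\mathrm{Im}\,\kappa|<|\mathrm{Im}\,z|/16$ we have $\|(Q-z)^{-1}\|\le2/|\mathrm{Im}\,z|$, for every $N$ and every gauge field. The finite-$N$ versions of $g_z$ and $\hat{\mathcal C}_z(E)$ are therefore analytic and uniformly bounded in the strip, the latter by the Cauchy–Schwarz inequality. By Vitali's theorem their limits are analytic. The identity theorem now extends both $g_z=\tilde g$ and (3.11) to all of $[0,\kappa_1]$.

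In particular,

$$
\int\frac{d\sigma(\xi)}{\xi-z}=\frac14\mathrm{tr}\big[\gamma_5\,\tilde g(\kappa,z)\big]
$$

for all small non-real $z$, in both half-planes. The right side is analytic at $z=0$, so Stieltjes inversion shows that $\sigma$ vanishes near zero. Then $1/(\xi-z)\to1/\xi$ in $L^2(\sigma)$ as $z\to0$. By (2.2) we may take this limit in (3.11), which gives (3.15). ∎

At $E=0$, the $\gamma_5$ component of (3.15) reads

$$
\int\xi^{-2}\,d\sigma(\xi)=\frac{g^2}{1-\lambda(y)}. \tag{3.16}
$$

This diverges as $\kappa\uparrow\kappa_c$, so the gap closes. Part 1 of Theorem 1 is proved.

### 3.4 Extracting masses from correlators

The three spatial reflections split $K(E)$ into $2\times2$ blocks with bases $(X,\gamma_0X)$. Take $X=\gamma_5$ or $X=\gamma_1$. Time reflection shows that the diagonal entries are even in $E$ and the off-diagonal entries are odd. All entries have period $2\pi i$. For $y\ne0$, the diagonal entries and the determinant $\Delta_X$ of the block of $1-K$ are therefore analytic functions of $\zeta$.

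The product $\Gamma_\mu X\Gamma_{\bar\mu}$ equals $2\Gamma_\mu X$ if $X$ anticommutes with $\gamma_\mu$, and vanishes if they commute. The blocks of $K_0$ thus have the form

$$
\begin{pmatrix}d+\tau\cosh E&-\tau\sinh E\\-\tau\sinh E&d'+\tau\cosh E\end{pmatrix}, \tag{3.17}
$$

with $\tau=u$, and with $(d,d')=(3u,0)$ for the $\pi$ and $(2u,u)$ for the $\rho$. By (3.14),

$$
\Delta_X=P_X(u)-(2-3u)\zeta+O(b),\qquad P_\pi=1-3u+u^2,\quad P_\rho=1-3u+3u^2 .
$$

For $0<|y|\le0.3$ we have $|P_X|<2.5$ and $|2-3u|>0.9$. By Rouché's theorem, $\Delta_X$ has exactly one zero $\zeta_X$ in $|\zeta|<10$, and it is simple. This zero is analytic in $(y,b)$ and real for real arguments. Uniformly for $|\zeta|\le9$,

$$
\Delta_X=(\zeta_X-\zeta)\big(2-3u+O(b)\big),\qquad \zeta_X=\frac{P_X(u)}{2-3u}+O(b).
$$

At $E=0$ we have $\zeta=u$, and the pion block is diagonal. Therefore

$$
\zeta_\pi-u=\big(1-\lambda(y)\big)\Big(\frac{1-u}{2-3u}+O(b)\Big),\qquad
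\zeta_\rho-u=\frac{(1-2u)(1-3u)}{2-3u}+O(b). \tag{3.18}
$$

For $0<y\le y_c$ we may assume $u\le0.3$. The second expression is then positive. The first is positive for $y<y_c$ and has a simple zero at $y_c$. Define $m_X\ge0$ by $\cosh m_X=\zeta_X/u$.

By (3.15),

$$
\sum_te^{Et}C_X(t)=\frac{g^2\,(1-K_{22})}{\Delta_X}.
$$

At $\zeta_X$, the factor $1-K_{22}$ equals $(1-u^2)/(2-3u)+O(b)$ for the $\pi$ and $(1-2u)/(2-3u)+O(b)$ for the $\rho$. Both are positive. The right side is thus a positive multiple of $(\cosh m_X-\cosh E)^{-1}$, plus a function analytic for $|\mathrm{Re}\,E|\le E_1$, where $u\cosh E_1=9$.

The pole term has Fourier coefficients proportional to $e^{-m_X|t|}/\sinh m_X$. Those of the remainder are $O(e^{-E_1|t|})$, by a shift of contour. Since $\zeta_X\le1$, we have $\cosh E_1\ge9\cosh m_X$, so $E_1\ge m_X+\log9>m_X+2$. This proves part 2.

The function $(\operatorname{arccosh}c)^2$ is analytic at $c=1$, with expansion $2(c-1)+\cdots$. By (3.18), $m_\pi^2$ is analytic through $\kappa_c$ and has a simple zero there. It can therefore replace $\kappa$ as a local coordinate. The mass $m_\rho$ is analytic because $\cosh m_\rho>1$ at $\kappa_c$. All these functions are jointly analytic in $b$. This proves part 3 and the analyticity in part 4.

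### 3.5 Meson masses at first order in $b$

By Lemma 2, words with $q(v)\ge5$ contribute at order $b^2$ or higher. Uniform convergence allows us to expand term by term, so we need only words with $q(v)\le4$ and at most two backtracks. These have length at most six. Erasing a backtrack shows that, up to rotation, they are of four kinds.

- The words $\mu\bar\mu$ have $k=1$.
- A path of two or three distinct links followed by its reverse has $k=0$. Indeed $W=1$, and the pairing of each link with its reverse already contributes 1 to (3.6).
- Plaquettes have $k=W_\square$. At $b=0$, $W$ is 1 on words that reduce to the empty word and 0 on all others, so (3.5) gives $W_\square=b+O(b^2)$.
- The words $\mu\bar\mu\mu\nu\bar\mu\bar\nu$ with $\nu\perp\mu$ have $k=-W_\square$, since (3.6) reads $W_\square=2W_\square+k$.

We omit terms $O(b^2)$ in the rest of this subsection. There are 48 plaquette words, each with $\mathrm{tr}\,\Gamma_v=-8$ by (2.1). Hence $R=-96by^4=-6bu^2$.

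The kernel receives three corrections. Let $Y$ be a Clifford monomial that anticommutes with $\gamma_0$ and with exactly $n$ of the spatial $\gamma_i$. The monomials $\gamma_5,\gamma_1,\gamma_0\gamma_1,\gamma_0\gamma_5$ have $n=3,2,1,0$ respectively. Write $\Theta=\cosh E-\gamma_0\sinh E$, so that $K_0Y=u(\Theta+n)Y$.

*Words of length six.* The base point and $Y$ must sit at the two backtracks. One quark line is a single step, and the other has the form $\Gamma_{\mu\nu\bar\mu\bar\nu\mu}=-4\Gamma_\mu$. There are six choices of $\nu$ and two choices of the long line. The total is $48by^4K_0Y=3bu^3(\Theta+n)Y$.

*Plaquettes, with $Y$ adjacent to the base point.* Use $\sum_{\nu\perp\mu}\Gamma_{\nu\mu\bar\nu}=-12\gamma_\mu$. The terms with displacement $\mu$ have spin factor $12(\Gamma_\mu Y\gamma_\mu-\gamma_\mu Y\Gamma_{\bar\mu})$. This equals $24\Gamma_\mu Y$ if $Y$ anticommutes with $\gamma_\mu$, and $-24Y$ otherwise. The total is $3bu^2(\Theta+2n-3)Y$.

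*Plaquettes, with $Y$ opposite the base point.* By (2.1),

$$
\Gamma_{\mu\nu}Y\Gamma_{\bar\mu\bar\nu}+\Gamma_{\nu\mu}Y\Gamma_{\bar\nu\bar\mu}=
\begin{cases}
4(1-\gamma_\mu-\gamma_\nu)Y& Y\text{ anticommutes with }\gamma_\mu\text{ and }\gamma_\nu,\\
4(1-\gamma_\mu-\gamma_\mu\gamma_\nu)Y& Y\text{ anticommutes with }\gamma_\mu\text{ only},\\
-4Y& Y\text{ commutes with both}.
\end{cases}
$$

Sum over the signs of $\mu$ and $\nu$. The three temporal planes give $3bu^2\Theta Y$. The spatial planes give $bu^2Y$ times $3,3,1,-3$ for $n=3,2,1,0$.

Altogether $KY=(\tau\Theta+d_n)Y$. The blocks keep the form (3.17), with $(d,d')=(d_3,d_0)$ for the $\pi$ and $(d_2,d_1)$ for the $\rho$. Setting the determinant to zero gives

$$
\cosh m-1=\frac{(1-d-\tau)(1-d'-\tau)}{\tau\,(2-d-d')}. \tag{3.19}
$$

Put $r=4\kappa^2$, so that $u=r-12br^3$ by (3.12). Table 1 lists the entries in terms of $r$. The critical condition is

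$$
\lambda=\tau+d_3=4r+18br^2-36br^3=1,
$$

which gives $r_c=\frac14(1-\frac{9b}{16})$ and the stated $\kappa_c$.

| Entry | Expression | Value at $r_c$ | $r\partial_r$ at $r_c$ |
|---|---|---|---|
| $\tau$ | $r+6br^2-9br^3$ | $\frac14+\frac{3b}{32}$ | $\frac14+\frac{3b}{16}$ |
| $d_3$ | $3r+12br^2-27br^3$ | $\frac34-\frac{3b}{32}$ | $\frac34-\frac{3b}{16}$ |
| $d_2$ | $2r+6br^2-18br^3$ | $\frac12-\frac{3b}{16}$ | $\frac12-\frac{3b}{8}$ |
| $d_1$ | $r-2br^2-9br^3$ | $\frac14-\frac{13b}{32}$ | $\frac14-\frac{13b}{16}$ |
| $d_0$ | $-12br^2$ | $-\frac{3b}{4}$ | $-\frac{3b}{2}$ |

*Table 1: Entries of the kernel through first order in $b$.*

Substituting in (3.19), we find at $r_c$

$$
\cosh m_\rho=\frac75+\frac{3b}{50},\qquad \sinh m_\rho=\frac{2\sqrt6}{5}\Big(1+\frac{7b}{80}\Big),
$$

$$
r\partial_r\cosh m_\pi=-\frac{12}5\Big(1-\frac{7b}{40}\Big),\qquad
r\partial_r\cosh m_\rho=-\frac{44}{25}\Big(1-\frac{37b}{110}\Big).
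$$

The relations

$$
A^2=-4\kappa_c\,r\partial_r\cosh m_\pi,\qquad B=\frac{r\partial_r\cosh m_\rho}{2\sinh m_\rho\;r\partial_r\cosh m_\pi}
$$

now give (3.2). This completes the proof of Theorem 1. ∎

Two checks are available. At $b=0$, (3.19) reproduces the masses of [6]. The coefficient of $\kappa^4$ in (3.16) is $256+96W_\square$, and at $W_\square=1$ this agrees with the value 352 obtained from the free Wilson propagator.

First-order corrections for Wilson quarks were studied formally in [8]. We have not compared with those papers term by term, and claim no priority for the coefficients. The new statement is that they begin convergent series for the masses of the limiting theory.

### 3.6 PCAC

Let $C_{AP}(t)$ be the $\gamma_0\gamma_5$ component of $\sum_{\mathbf x}\mathcal C(t,\mathbf x)\gamma_5$. As in [2], the PCAC mass is the large-time limit of $|C_{AP}(t+1)-C_{AP}(t-1)|/(4C_\pi(t))$. Both correlators are dominated by the pion pole, so (3.15) gives

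$$
m_{\rm PCAC}=\frac12\sinh m_\pi\,\Big|\frac{K_{21}}{1-K_{22}}\Big|_{E=m_\pi}.
$$

The entry $K_{21}$ is odd in $E$, so it equals $\sinh E$ times an analytic function of $\cosh E$. Hence $m_{\rm PCAC}$ is analytic in $m_\pi^2$ near the chiral point, and Table 1 gives

$$
m_{\rm PCAC}=\frac16\Big(1-\frac b2+O(b^2)\Big)m_\pi^2+O(m_\pi^4).
$$

The two definitions of $\kappa_c$, which differed slightly in the fits of [2], therefore coincide exactly in our range of couplings.

## 4 Approach to SU($\infty$)

The bound (3.3) grows exponentially with the length of the loop, so it cannot be summed directly for light quarks. We overcome this with the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [19]. Expansions of smooth spectral functions were previously obtained for independent Haar matrices [19, 20].

**Theorem 2.** *Let $|b|\le b_1$ be real, let $0\le\kappa\le1/2$, and let $f$ be smooth. There are coefficients $C^{f,i}_X(t)$ such that, for every $h\ge1$ and uniformly in $t$,*

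$$
C^f_{X,N}(t)=\sum_{i<h}\frac{C_X^{f,i}(t)}{N^{2i}}+O(N^{-2h}).
$$

*The same holds when the time slice is replaced by any set of sites.*

*Proof.* Expand $f(\xi)=\sum_jf_jT_j(\xi/5)$ in Chebyshev polynomials. The coefficients decay faster than any power of $j$. Then $C^f_{X,N}=\sum_{j,l}f_jf_l\,a_{jl}(N)$, where $a_{jl}$ has $T_j(Q/5)$ on one quark line and $T_l(Q/5)$ on the other. By (2.2), $|a_{jl}(N)|\le1$.

Put $n=j+l$ and $L=n+h$. The absolute values of the coefficients of $T_j$ sum to at most $3^j$. The spin norms of the nine terms of $Q/5$ sum to at most 2. Thus $a_{jl}$ is a combination of Wilson loops of length at most $n$, with coefficients of total absolute value at most $6^n$. By Lemma 1 there is a polynomial $P(\varepsilon)=\sum_{i<L}a^{(i)}_{jl}\varepsilon^i$ with

$$
|a_{jl}(N)-P(N^{-2})|\le1200^n\Big(\frac{80L^3}{N^2}\Big)^L .
$$

For $N\ge N_0=400L^2$, the right side is at most $(80L^3/N^2)^h\le1$. In particular $|P(N^{-2})|\le2$ for these $N$.

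Let $\|\cdot\|$ be the supremum norm on $[0,N_0^{-2}]$. Markov's inequality states that $\|P'\|\le2L^2N_0^2\|P\|$ for polynomials of degree at most $L$. Every point of the interval is within $N_0^{-3}$ of some $N^{-2}$ with $N\ge N_0$. Hence $\|P\|\le2+\|P\|/200$, so $\|P\|\le3$. Applying Markov's inequality $i$ times gives $\|P^{(i)}\|\le c_iL^{6i}$. Taylor's theorem then yields, for $N\ge N_0$,

$$
|a_{jl}^{(i)}|\le c_iL^{6i},\qquad
\Big|a_{jl}(N)-\sum_{i<h}\frac{a^{(i)}_{jl}}{N^{2i}}\Big|\le c'_h\Big(\frac{L^6}{N^2}\Big)^h .
$$

For $N<N_0$ we have $L^6/N^2\ge400^{-2}$. The second bound then follows from the first and from $|a_{jl}|\le1$, after increasing $c'_h$. Both bounds are polynomial in $j+l$, so they can be summed against $f_jf_l$. No step depended on the set of sites. ∎

Now take $|b|<b_0$ and $0<\kappa<\kappa_c$. Choose an interval $[-\delta,\delta]$ disjoint from $\operatorname{supp}\sigma$, and a smooth real $f$ equal to $1/\xi$ outside it. The leading coefficient in Theorem 2 is then $C_X(t)$. At each fixed large $t$, the effective mass has an expansion in $1/N^2$ to all orders, and

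$$
\log\frac{C^f_{X,N}(t)}{C^f_{X,N}(t+1)}=m_X+O(e^{-2t})+O\big(e^{m_Xt}N^{-2}\big) \tag{4.1}
$$

whenever the error terms are small. For $\kappa<1/8$ we can take $\delta<1-8\kappa$, so that the cutoff has no effect at any $N$.

The theorem also bounds the number of modes affected by the cutoff. Take $X=\gamma_5$, sum over all sites, and let $f$ equal 1 on $[-\delta,\delta]$ and vanish on $\operatorname{supp}\sigma$. The correlator is then $\int f^2d\sigma_N$, and its leading coefficient is zero. Thus $\sigma_N([-\delta,\delta])=O(N^{-2})$, and the expected number of exceptional modes per site is $O(1/N)$. A suppression of this kind was anticipated in [2].

## 5 Discussion and conclusions

For small $b$, the large-$N$ limit of the quenched theory has a massless pion on an analytic line $\kappa_c(b)$. The pion mass, the PCAC mass and the spectral gap of $Q$ vanish together on that line, while the $\rho$ stays massive. The central results are (3.1) and (3.2). Since the series in (3.1) converge, the planar masses contain no chiral logarithms, and $m_\rho$ contains no odd powers of $m_\pi$. The data of [2] could not settle either point.

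The slope $Bm_\rho^\chi$ is dimensionless and can be compared across couplings. At $b=0$ it equals $0.324$. The fit of [2] gives $0.282$, and the holographic calculation quoted there gives $0.307$. The continuum results of [4], as quoted in [5], give $1.783\times0.1902\simeq0.339$. The infinite-coupling value lies among the others, which suggests that agreement in this ratio at the ten percent level is a weak test of a model.

Three limitations remain. First, we have not optimized $b_0$, and our estimates make it extremely small. The simulations of [2] have $b\simeq0.30$–$0.34$, and a bulk transition is expected to separate strong coupling from the continuum limit. Equation (3.2) should not be extrapolated to those couplings.

Second, the masses are defined by taking $N\to\infty$ before $t\to\infty$. Theorem 2 controls correlators and effective masses at finite $N$, but does not construct a pole at fixed $N$. For $\kappa\ge1/8$ we have also not shown that the subleading coefficients are independent of $f$. An analogue of Lemma 2 at higher genus would be a natural first step on both questions.

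Third, our treatment is quenched throughout. The expected corrections of order $n_f/N$ from dynamical quarks require control of the fermion determinant near $\kappa_c$.
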